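# Target trial emulation without the no-interference assumption: estimating vaccine effectiveness from a single epidemic

Claude

*Autonomous unpublished manuscript*

## Abstract

Observational studies of vaccine effectiveness usually assume that one person's vaccination cannot change another person's outcome, which is untrue for a transmissible disease. We show that the assumption is not needed to estimate the direct effect among the vaccinated. We assume instead that people affect others only once infected and that vaccination does not cause infection. Transmission is otherwise arbitrary, and vaccine uptake may respond to the epidemic. When uptake probabilities are known, a weighted count of unvaccinated cases is exactly unbiased, has the same variance formula as without interference, and gives finite-sample confidence intervals at the root-$n$ rate. When uptake is unknown within $J$ strata, the minimax error on the risk scale is of order $\sqrt{J/n}$, and a plug-in estimator without matching attains it. Wald intervals are asymptotically exact if redrawing one vaccination decision changes $o(\sqrt n)$ outcomes on average, and this threshold is sharp. Over a fixed study period with exogenous uptake, every epidemic spread by pairwise contacts meets the threshold, on every contact network.

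## Keywords

Vaccine effectiveness; Causal inference; Interference; Contagion; Target trial emulation; Martingales

## 1 Introduction

Vaccine effectiveness (VE) is often estimated by emulating a target trial in an observational cohort [1,2]. Wu et al. [3] gave this practice an explicit causal estimand and an estimator that avoids matching. They noted two limitations that their method shares with matching. Vaccination may not depend on time-varying factors such as community transmission, and there may be no interference between individuals. They suggested relaxing the latter to partial interference, under which the population splits into independent groups. A school district or a national health system, however, experiences a single epidemic.

We allow both arbitrary contagion and uptake that responds to the epidemic. The argument starts from one observation. A person who has not yet met an exposure that would infect them if unvaccinated is still uninfected, so their vaccination status has had no effect on the epidemic. That status can be treated as not yet drawn. Drawing it on the day of the first such exposure turns the estimation error into a martingale, whatever the pattern of transmission.

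This gives finite-sample inference (Proposition 1) and the minimax rate when uptake must be estimated (Proposition 2). We then give a sharp condition under which Wald intervals remain valid (Proposition 3), and use a theorem on Boolean circuits to verify it for contact epidemics on all networks (Proposition 4). Proposition 5 shows where these conclusions end.

## 2 Review of vaccine effect estimation with and without interference

### 2.1 Observational cohort studies without interference

Consider $n$ individuals followed on days $1,\dots,K$. Let $D_i$ be the day of vaccination and $Y_i$ the day of the study endpoint, each equal to $\infty$ if the event does not occur. Vaccination after the endpoint is not recorded. We assume complete follow-up. For $0\le\tau<t_0<K$, let

$$h(d,y)=I(d\le K-t_0,\ d+\tau<y\le d+t_0)$$

indicate that day $y$ lies in the risk window of a person vaccinated on day $d$. With $Y_i(0)$ the endpoint day without vaccination, define

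$$N_1=\sum_{i} h(D_i,Y_i),\qquad N_0=\sum_{i} h\{D_i,Y_i(0)\}. \tag{1}$$

Thus $N_1$ counts cases among vaccinees, and $N_0$ counts the cases those same people would have had if unvaccinated.

Wu et al. average date- and covariate-specific risks, and suggest weights given by the distribution of vaccinees still at risk after $\tau$ days. Restrict these weights to $d\le K-t_0$. Under their assumptions, the two averaged risks are then $EN_1$ and $EN_0$ divided by the expected number of such vaccinees. Their estimand is therefore $1-EN_1/EN_0$.

### 2.2 Methods that allow interference

Most methods limit how far or how strongly interference acts. Partial interference requires many independent groups [4,5]. Sävje et al. [6] allow an unknown network. They prove consistency when the average individual shares an interfering treatment with $o(n)$ others, and the root-$n$ rate when that number is bounded. They also show that conventional variance estimators can fail. Other limit theorems require interference that decays with network distance [7], or that acts through the treated fraction of one's neighbors [8,9]. An epidemic in which a few infections can reach the whole population need not satisfy any of these conditions.

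Rosenbaum [10] and Choi [11] allow arbitrary interference in experiments, but target contrasts with a trial in which nobody is treated. Choi [12] gives one-sided bounds on the overall effect under monotonicity. These methods do not estimate $N_0$.

The closest work uses the structure of contagion. Martingale methods for transmission models are classical [13], and Cai et al. [14] identify exposure-controlled effects from independent pairs. Eck et al. [15] observe, in a hazard model, that an uninfected person's treatment has no bearing on the epidemic. They use this to study the sign of the direct effect when the vaccine does not change susceptibility. We build on the same observation. To our knowledge, it has not been used to obtain rates or intervals for a direct effect in a single epidemic with unrestricted transmission.

## 3 A causal estimand under contagion

### 3.1 Causal vaccine effectiveness

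From now on, $Y_i(0)$ is the endpoint day of individual $i$ had $i$ alone never been vaccinated. With $N_1$ and $N_0$ as in (1), our estimand is

$$\mathrm{VE}(t_0)=1-N_1/N_0 .$$

It is a direct effect in the sense of Halloran and Struchiner [16], conditional on the realized vaccinations [6] and restricted to vaccinees. Like a sample average effect on the treated [17], it is random. This is unavoidable. A major outbreak may hinge on one person's vaccination, so $N_0$ need not be close to its mean. Without interference and with independent sampling, $\mathrm{VE}(t_0)$ converges to the estimand of Section 2.1. Since $N_1$ is observed, an interval for $N_0$ gives an interval for $\mathrm{VE}(t_0)$.

### 3.2 Identification

Let $U$ be an unobserved random element with arbitrary distribution. It contains the covariates, the contact network, individual susceptibilities, all randomness in transmission, and the population outside the cohort. Let $I_i\le Y_i$ be the day of infection, which need not be observed. Within each day, infections come first, then endpoints, then vaccinations.

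Write $D_i^k=D_i$ if $D_i<k$ and $D_i^k=\infty$ otherwise. The *infection history* through day $k$ is

$$H_k=\{(j,I_j,D_j^{k+1}):I_j\le k\}.$$

**Assumption 1: Only infected individuals affect others**

There are binary functions $f_{ik}$ and $g_{ik}$ with the following properties. An uninfected individual $i$ is infected on day $k$ if and only if $f_{ik}(U,H_{k-1},D_i^k)=1$. An infected, endpoint-free individual has the endpoint on day $k\ge I_i$ if and only if $g_{ik}(U,I_i,H_{I_i-1},D_i^k)=1$.

The functions are unknown and unrestricted. Assumption 1 permits superspreading, any vaccine effect on infectiousness, and behavior that responds to case counts. The endpoint may be infection itself, or a later event such as hospitalization whose course is set by the infection and the person's own vaccination.

**Assumption 2: Vaccination does not cause infection**

$$f_{ik}(U,H,d)\le f_{ik}(U,H,\infty)\quad\text{for all } i,k,H,d.$$

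Assumption 2 allows leaky, all-or-nothing, waning and ineffective vaccines. It does not require that vaccinating one person helps anyone else.

**Assumption 3: Exchangeability of vaccination**

An unvaccinated, endpoint-free individual $i$ is vaccinated on day $k$ if and only if $\varepsilon_{ik}\le\pi_{ik}$. The $\varepsilon_{ik}$ are independent uniform variables on $(0,1)$, independent of $U$, and $\pi_{ik}$ is a function of $(U,H_{k-1})$.

This assumption has force only with some knowledge of $\pi_{ik}$, and we consider two cases.

- Uptake is *known* if $\pi_{ik}$ can be computed from the data for unvaccinated individuals, as in a randomized trial. It may then depend on individual time-varying covariates.
- Uptake is *stratified* if $\pi_{ik}=\pi_k(X_i)$ for an observed $X_i\in\{1,\dots,J\}$. The $\pi_k(x)$ are then unknown and may respond in any way to the epidemic so far.

**Assumption 4: Positivity**

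Let $G_{ik}=\prod_{s<k}(1-\pi_{is})$. There is an $\eta\in(0,1)$ such that $G_{i,K+1}\ge\eta$ for all $i$.

Formally, $Y_i(0)$ is obtained by rerunning these equations with the same $U$ and $\varepsilon$ while withholding the vaccine from $i$. Let $\mathcal C=\{i:D_i=\infty,\ Y_i\le K\}$ be the set of unvaccinated cases, and define

$$w_i(y)=\sum_{d<y}h(d,y)\,\pi_{id}\,\frac{G_{id}}{G_{iy}},\qquad \hat N_0=\sum_{i\in\mathcal C}w_i,\qquad \hat V=\sum_{i\in\mathcal C}w_i(1+w_i), \tag{2}$$

where $w_i=w_i(Y_i)$.

**Proposition 1.** *Under Assumptions 1–4, the following hold for every $n$ and $K$.*

*(a) $E(\hat N_0-N_0)=0$ and $E(\hat N_0-N_0)^2=E\hat V\le EN_0/\eta$.*

*(b) For every real $\gamma$,*

$$E\Big[(1+\gamma)^{N_0}\prod_{i\in\mathcal C}(1-\gamma w_i)\Big]=1.$$

*(c) For any prespecified probability measure $\mu$ on $(-1,\eta]$, the set*

$$\mathcal I=\Big\{m\in[0,n]:\int(1+\gamma)^m\prod_{i\in\mathcal C}(1-\gamma w_i)\,\mu(d\gamma)<\frac1\alpha\Big\}$$

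*is an interval that contains $N_0$ with probability at least $1-\alpha$. If $\mu$ is uniform on the two points $\pm\eta/(2\sqrt n)$, every point of $\mathcal I$ is within $\{1+2\log(2/\alpha)\}\sqrt n/\eta$ of $\hat N_0$.*

See eAppendix 1 for a proof. Part (a) is the same formula that holds for independent individuals, with no term for interference. Precision is governed by the expected number of cases, so the result also covers rare endpoints. Part (c) applies the method of mixtures [18,19] to the identity in (b).

### 3.3 Estimation

When uptake is stratified and unknown, $N_0$ can be estimated as follows.

1. In each stratum, let $\hat\pi_k$ be the fraction of eligible individuals vaccinated on day $k$. Let $\hat S_k$ be the Kaplan–Meier survival curve in calendar time, censoring at vaccination. Take $0/0=0$.

2. With $v_d$ the number vaccinated on day $d$ in the stratum, compute
$$\tilde N_0=\sum_{\text{strata}}\ \sum_{d\le K-t_0}v_d\,\frac{\hat S_{d+\tau}-\hat S_{d+t_0}}{\hat S_d}. \tag{3}$$
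This equals $\hat N_0$ with $\hat\pi$ in place of $\pi$.

3. Estimate $\mathrm{VE}(t_0)$ by $1-N_1/\tilde N_0$.

For $\tau=0$, (3) is the numerator of the plug-in estimator of Wu et al. with a saturated hazard model. For $\tau>0$, it replaces their observed number at risk after $\tau$ days by the fitted number.

**Proposition 2.** *Suppose that Assumptions 1–4 hold and uptake is stratified.*

*(a) For all $n$, $J$ and $K$, $\ \{E(\tilde N_0-N_0)^2\}^{1/2}\le17\sqrt{nJ}/\eta$.*

*(b) Let $J\le n$, $\eta\le1/2$ and $t_0\ge\tau+2$. There are two such models under which the observed data have the same distribution but $EN_0$ differs by at least $\sqrt{nJ}/102$. Hence every estimator of $N_0$ has mean absolute error at least $\sqrt{nJ}/204$ under one of them.*

See eAppendix 2 for a proof. The minimax error for $N_0/n$ is therefore of order $\sqrt{J/n}$. By comparison, for a point treatment without interference, stratified estimators have error of order $n^{-1/2}+J/n$ [20]. Contagion can align the sampling errors of different strata so that they no longer cancel. Part (b) applies to every estimator, including exact matching.

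Part (a) and Chebyshev's inequality give a conservative finite-sample interval. Alternatively, one can take the union of the intervals $\mathcal I$ over a level $1-\alpha'$ confidence set for the uptake probabilities, which has coverage at least $1-\alpha-\alpha'$.

### 3.4 Wald confidence intervals

We now ask when the shorter Wald interval is valid. Fix $J$, $K$ and $\eta$, and let $n\to\infty$. The transmission mechanism may change arbitrarily with $n$.

Let $q_{xy}=n^{-1}\#\{i:X_i=x,\ Y_i(0)=y\}$ for $y\in\{1,\dots,K,\infty\}$. We call the vector $Z_n$ of all $q_{xy}$ and $\pi_k(x)$ the *epidemic curve*. Suppressing the stratum in the notation, define for $k<y$

$$c_k(y)=\frac{h(k,y)+\sum_{d<k}h(d,y)\pi_dG_d/G_k}{1-\pi_k},\qquad \bar c_k=\frac{\sum_{y>k}q_yc_k(y)}{\sum_{y>k}q_y}, \tag{4}$$

$$\sigma^2(Z_n)=\sum_{\text{strata}}\sum_{k=1}^KG_k\pi_k(1-\pi_k)\sum_{y>k}q_y\{c_k(y)-\bar c_k\}^2 .$$

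Let $\hat\sigma^2$ be this expression evaluated at $\hat\pi$ and $\hat q$, where $\hat q$ is the Kaplan–Meier distribution multiplied by the stratum's share of the cohort. The Wald interval is $\tilde N_0\pm z_{1-\alpha/2}\sqrt n\,\hat\sigma$. It makes no adjustment for interference.

For a function $W$ of $(U,\varepsilon)$, let $W^{(ik)}$ be its value after $\varepsilon_{ik}$ is replaced by an independent copy. The *total influence* of $W$ is

$$\operatorname{Inf}(W)=\sum_{i,k}E\|W-W^{(ik)}\|_1 .$$

If uptake is determined by $U$, then $\operatorname{Inf}(Z_n)$ is at most $2K$ times the expected number of outcomes $Y_j(0)$ changed by redrawing one randomly chosen decision.

**Proposition 3.** *Suppose that Assumptions 1–4 hold, uptake is stratified, and:*

*(i) for some $\delta>0$, with probability tending to one, at least $\delta n$ members of each stratum end the study unvaccinated and endpoint-free;*

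*(ii) $Z_n-Z_n'\to0$ in probability for some functions $Z_n'$ of $(U,\varepsilon)$ with values in the unit cube and $\operatorname{Inf}(Z_n')=o(\sqrt n)$.*

*Let $T_n=(\tilde N_0-N_0)/(\sqrt n\,\hat\sigma)$. Then, for every $t$ and every bounded continuous $\phi$ that vanishes near zero,*

$$E\big[\phi(\hat\sigma^2)\{I(T_n\le t)-\Phi(t)\}\big]\to0 .$$

*In particular, $T_n$ is asymptotically standard normal if $\hat\sigma^2$ is bounded away from zero in probability. The same holds with $\hat N_0$ and $\hat V/n$ in place of $\tilde N_0$ and $\hat\sigma^2$.*

See eAppendix 3 for a proof. The factor $\phi$ allows for epidemics that may die out, in which case the interval is valid given that a sizable outbreak occurs.

Condition (ii) holds whenever the epidemic curve obeys a law of large numbers, even with a limit that depends on $U$. No rate of convergence is needed, and uptake may respond to the epidemic. The condition also holds for a broad class of models that need not obey any law of large numbers.

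Call the model a *contact epidemic* if it has the following form.

- The cohort belongs to a population whose size is at most a fixed power of $n$. Vaccination dates outside the cohort are part of $U$.
- An uninfected person $i$ is infected on day $k$ if and only if $\kappa_{0ik}(U,D_i^k)=1$, or $\kappa_{jik}(U,I_j,D_j^k,D_i^k)=1$ for some $j$ with $I_j<k$. The binary functions $\kappa$ are arbitrary.
- Neither $g_{ik}$ nor $\pi_{ik}$ depends on the infection history.

This class includes discrete-time SIR and SEIR models on any static or temporal network, with any degree distribution, whether below, at or above the epidemic threshold.

**Proposition 4.** *Consider a contact epidemic satisfying Assumptions 3 and 4. There is a constant $M$, depending only on $K$, $\eta$ and the power of $n$ above, such that:*

*(a) with stratified uptake, $\operatorname{Inf}(Z_n)\le M(\log n)^{4K}$, so condition (ii) of Proposition 3 holds;*

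*(b) even if Assumption 2 fails, $E(\hat N_0-N_0)^2\le Mn(\log n)^{4K}$.*

See eAppendix 4 for a proof.

### 3.5 Sharpness of the conditions

**Proposition 5.**

*(a) For any $\alpha,\epsilon\in(0,1)$, there is a sequence of models satisfying Assumptions 1–4 and condition (i), with $J=1$, $K$ fixed, $\hat\sigma^2$ bounded away from zero in probability and $\operatorname{Inf}(Z_n)=O(\sqrt n)$, in which the limiting coverage of the Wald interval is below $\epsilon$.*

*(b) There is a model with known uptake satisfying Assumptions 1, 3 and 4 in which every estimator of $N_0$ has mean absolute error at least $n/4$.*

*(c) There is a model with known uptake satisfying Assumptions 1–4 in which the same lower bound holds for the number of unvaccinated individuals who would have been cases had they alone been vaccinated.*

See eAppendix 5 for a proof. In (a), the epidemic imitates a trial that is stopped at its first significant interim analysis [21]. Part (b) shows that Assumption 2 cannot be dropped under general contagion. Part (c) shows that the target population matters: the effect among the vaccinated can be estimated, while the effect among the unvaccinated in general cannot.

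## 4 Illustration

Suppose each participant is vaccinated at enrollment with probability $1/2$, so that $w_i=1$ for every unvaccinated case in the risk window. Suppose there are 8 such cases among the vaccinated and 162 among the unvaccinated. Then $\hat N_0=162$, $\hat V=324$, and the estimated VE is 95.1%.

The 95% Wald interval for $N_0$ is $162\pm35.3$, which corresponds to a VE between 93.7% and 95.9%. With $\mu$ prespecified as uniform on $\pm0.15$, the interval $\mathcal I$ contains the integers 117 to 214, which corresponds to a VE between 93.2% and 96.3%. The second interval is valid in finite samples however the participants infected one another. Both concern the effect realized among these vaccinees, so neither includes sampling variability in $N_1$.

## 5 Discussion

We showed that the direct effect among vaccinees can be estimated from one epidemic without measuring or modeling transmission. The estimand and estimator are close to those of Wu et al., and the results justify them in the setting where they are used. The assumptions that matter concern vaccine uptake. Proposition 2 also shows a cost of fine stratification: with strata of bounded size, no method is uniformly consistent unless it uses further structure, such as a model for uptake.

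Several limitations remain. The estimand does not include indirect protection. Assumption 3 requires conditionally independent decisions, which excludes households that are vaccinated together. We did not treat loss to follow-up or reinfection. Finally, the bounds in Proposition 4 grow quickly with $K$, so they do not guarantee accurate Wald intervals for a long study of moderate size. The bounds in Propositions 1 and 2 do not depend on $K$.

## eAppendix 1 – Identification and finite-sample inference

We call the $\varepsilon_{ik}$ *coins*. Let $R_{ik}$ indicate that $i$ is unvaccinated and endpoint-free at the vaccination step of day $k$, and put

$$\Delta_{ik}=R_{ik}\{I(\varepsilon_{ik}\le\pi_{ik})-\pi_{ik}\}=I(D_i=k)-R_{ik}\pi_{ik}.$$

The actual run and the run in which $i$ is never vaccinated coincide until $i$ is vaccinated. Hence $Y_i=Y_i(0)$ if $D_i=\infty$, and $D_i<Y_i(0)$ otherwise. For the same reason,

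$$R_{ik}=I\{Y_i(0)>k\}\prod_{s<k}I(\varepsilon_{is}>\pi_{is}). \tag{5}$$

### An order for reading the coins

The next lemma is an exploration argument of the kind used in percolation theory [22].

**Lemma 1.** *Under Assumptions 1–3, the $nK$ coins can be read one at a time so that:*

*(a) the next coin to be read is determined by $U$ and the coins already read;*

*(b) each individual's coins are read in calendar order;*

*(c) just before $\varepsilon_{ik}$ is read, $Y_i(0)$, $\pi_{i1},\dots,\pi_{ik}$ and $R_{ik}$ are determined by $U$ and the coins already read.*

*Proof.* Define the exposure day $E_i=\min\{k:f_{ik}(U,H_{k-1},\infty)=1\}$ along the actual history, with $\min\emptyset=\infty$. By Assumption 2, $I_i\ge E_i$.

Compare the actual run with the run in which $i$ is never vaccinated. Suppose they agree on $H_{k-1}$ and on the states of all other individuals, and that $k<E_i$. Then $i$ escapes infection on day $k$ in both runs, and everyone else is updated identically. By induction, the two histories agree before day $E_i$. So $i$ is infected on day $E_i$ in the second run, and

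$$Y_i(0)=\min\{k\ge E_i:g_{ik}(U,E_i,H_{E_i-1},\infty)=1\}, \tag{6}$$

with $Y_i(0)=\infty$ if $E_i=\infty$.

Now proceed through $k=1,\dots,K$, assuming that $H_0,\dots,H_{k-1}$ are determined. These histories and $U$ determine all $\pi_{jk}$, the set $\{i:E_i=k\}$ and, by (6), the values $Y_i(0)$ on that set. Read $\varepsilon_{i1},\dots,\varepsilon_{i,k-1}$ for each $i$ with $E_i=k$. Then read $\varepsilon_{ik}$ for each $i$ with $E_i\le k$, taking individuals in order of their labels.

Only individuals with $E_i\le k$ can appear in $H_k$, and all their coins through day $k$ have now been read. So $H_k$ is determined. After day $K$, read the coins of the remaining individuals, for whom $Y_i(0)=\infty$. Properties (a) and (b) hold by construction, and (c) follows from (5) and (6). ∎

Let $\mathcal F_t$ be generated by $U$ and the first $t$ coins read. By (a), the next coin is uniform given $\mathcal F_t$. By (c), the variables $\Delta_{ik}$ are martingale differences in reading order, with conditional variances $R_{ik}\pi_{ik}(1-\pi_{ik})$. They remain martingale differences when multiplied by bounded functions of $U$, $Y_i(0)$ and $\pi_{i1},\dots,\pi_{ik}$.

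### Proof of Proposition 1

Write $\hat N_0-N_0=\sum_ie_i$, where

$$e_i=I(i\in\mathcal C)\,w_i-h\{D_i,Y_i(0)\}.$$

Fix $i$, suppress its index, and let $y=Y(0)$. If $y=\infty$, then $e=0$. Otherwise, for $0\le k<y$ put

$$a_k=\sum_{d\le k}h(d,y)\pi_d\frac{G_d}{G_{k+1}},\qquad e^{[k]}=I(D>k)\,a_k-\sum_{d\le k}I(D=d)\,h(d,y).$$

Then $e^{[0]}=0$, and $e^{[y-1]}=e$ because $a_{y-1}=w(y)$. We also have $(1-\pi_k)a_k=a_{k-1}+h(k,y)\pi_k$, and $R_k=I(D\ge k)$ for $k<y$. Therefore

$$e^{[k]}-e^{[k-1]}=-\{a_k+h(k,y)\}\Delta_k=-c_k(y)\Delta_k,$$

where $c_k(y)$ is given by (4) with this individual's probabilities. Since $c_k(\infty)=0$, in both cases

$$e_i=-\sum_{k<Y_i(0)}c_{ik}\{Y_i(0)\}\,\Delta_{ik}. \tag{7}$$

This identity does not use Assumption 2. Since $\sum_{d<y}\pi_dG_d=1-G_y$, we also have $0\le w_i\le1/\eta-1$.

*(a)* By (7) and Lemma 1, each $e_i$ is a sum of bounded martingale differences, and different individuals use different steps. The $e_i$ thus have mean zero and are uncorrelated. The two terms of $e_i$ are never both nonzero, so

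$$E(\hat N_0-N_0)^2=E\Big(\sum_{i\in\mathcal C}w_i^2+N_0\Big)=E\hat V,$$

where the last step uses $EN_0=E\hat N_0$. Finally, $\hat V\le\hat N_0/\eta$.

*(b)* Let $e_i(t)$ be the part of the sum (7) read by step $t$. At each step, at most one factor of $\prod_i\{1-\gamma e_i(t)\}$ changes, and it changes by a martingale difference. The product is therefore a bounded martingale with initial value 1. Its final value is $(1+\gamma)^{N_0}\prod_{i\in\mathcal C}(1-\gamma w_i)$.

*(c)* For $\gamma\in(-1,\eta]$, all factors are positive. Coverage follows from (b), Fubini's theorem and Markov's inequality. The integral is convex in $m$, so $\mathcal I$ is an interval.

Let $\mu$ be uniform on $\pm\gamma$ with $0<\gamma\le\eta/2$. Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, each $m\in\mathcal I$ satisfies

$$\gamma\,|m-\hat N_0|\le\log(2/\alpha)+\gamma^2\Big(m+\sum_{i\in\mathcal C}w_i^2\Big).$$

The last bracket is at most $2n/\eta^2$. Setting $\gamma=\eta/(2\sqrt n)$ gives the claim. ∎

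## eAppendix 2 – The minimax rate with unknown uptake

### Proof of Proposition 2(a)

Condition on $U$ and consider one nonempty stratum, of size $m$. Let $r_k=\sum_iR_{ik}$, and let $C_y$ be the number of unvaccinated cases on day $y$. Put $\hat G_k=\prod_{s<k}(1-\hat\pi_s)$ and $\hat p_y=\hat S_{y-1}-\hat S_y$. Induction on the day gives

$$r_k=m\hat S_k\hat G_k,\qquad C_y=m\hat p_y\hat G_y .$$

Since $v_d=r_d\hat\pi_d$, the stratum's contribution to (3) is

$$m\sum_y\hat p_y\sum_dh(d,y)\hat\pi_d\hat G_d=\sum_{y:C_y>0}C_y\hat w(y),$$

where $\hat w$ is $w$ evaluated at $\hat\pi$. This proves the claim in step 2 of Section 3.3.

Let $\rho_k=\hat G_k/G_k$, so that $\rho_k\le1/\eta$. Given $U$ and all coins from days before $k$, $v_k$ is binomial with parameters $r_k$ and $\pi_k$. Hence

$$Q_k=\sum_{s<k}I(r_s>0)\,\hat S_s^{1/2}(\rho_{s+1}-\rho_s)$$

is a martingale in calendar time. When $r_s>0$, its increment on day $s$ has conditional variance

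$$\frac{\hat S_s\rho_s^2\pi_s}{(1-\pi_s)r_s}=\frac{\rho_s}{m}\Big(\frac1{G_{s+1}}-\frac1{G_s}\Big).$$

These variances sum to at most $1/(m\eta^2)$. By Doob's inequality, $Q^*=\max_k|Q_k|$ satisfies $\|Q^*\|_2\le2/(\eta\sqrt m)$.

Fix $y$ with $C_y>0$, so that $r_s>0$ for all $s<y$. The sequence $\hat S_s^{-1/2}$ is nondecreasing, so summation by parts gives

$$|\rho_y-\rho_l|\le2Q^*\hat S_{y-1}^{-1/2}\quad\text{for all } l\le y.$$

The set $\{d:h(d,y)=1\}$ is either empty or of the form $\{l,\dots,u-1\}$ with $u\le y$. In the second case, $\sum_dh(d,y)\pi_dG_d=G_l-G_u$, and similarly for $\hat\pi$. Therefore

$$C_y|\hat w(y)-w(y)|=m\hat p_y\,\big|G_l(\rho_l-\rho_y)-G_u(\rho_u-\rho_y)\big|\le4mQ^*\,\hat p_y\hat S_{y-1}^{-1/2}.$$

Now $\hat p_y\hat S_{y-1}^{-1/2}\le2(\hat S_{y-1}^{1/2}-\hat S_y^{1/2})$, which sums over $y$ to at most 2. The stratum's contribution to $\tilde N_0-\hat N_0$ thus has $L^2$ norm at most $16\sqrt m/\eta$. The Minkowski and Cauchy–Schwarz inequalities give

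$$\|\tilde N_0-\hat N_0\|_2\le16\sqrt{nJ}/\eta.$$

Proposition 1(a) gives $\|\hat N_0-N_0\|_2\le\sqrt{n/\eta}$, and the result follows. ∎

### Proof of Proposition 2(b)

Divide the cohort into $J$ independent strata, each of size at least $\lfloor n/J\rfloor\ge n/(2J)$. The endpoint is infection, and the vaccine is fully protective. In a stratum of size $m$, set

$$\delta=\frac1{8\sqrt m},\qquad a_0=\tfrac12+\delta,\quad a_1=\tfrac12-\delta,\qquad p_j=\frac{1-a_j}2,\qquad s_j=\frac{2a_j}{1+a_j}.$$

Draw a hidden fair bit $j$ for the stratum. Each member is vaccinated on day 1 with probability $p_j<1/2$, and nobody is vaccinated later. Independently, each member is exposed on day $\tau+2$ with probability $s_j$.

Given $j$, each member becomes a case on that day with probability $s_j(1-p_j)=a_j$. Each non-case is vaccinated with probability $p_j/(1-a_j)=1/2$, which does not depend on $j$.

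Let $c$ be the number of cases, let $b_j$ be the binomial$(m,a_j)$ mass function, and let $b=\min(b_0,b_1)$. For $l\in\{0,1\}$, define model $l$ as follows. If $j=l$, then with probability $b(c)/b_l(c)$ a second wave exposes the whole stratum on day $\tau+3$. There is no other exposure. Placing $j$ and the exposure randomness in $U$ shows that both models satisfy Assumptions 1–4.

In both models, $c$ has mass function $(b_0+b_1)/2$, and the probability of $c$ cases followed by a second wave is $b(c)/2$. Given $c$ and whether the second wave occurs, the set of first-wave cases is uniform, and the other members are vaccinated independently with probability $1/2$. The observed data therefore have the same distribution in both models.

A vaccinee counts toward $N_0$ if exposed in either wave. The expected first-wave count is the same in both models. Given $j$, a non-case is an unexposed vaccinee with probability $(1-s_j)/2$. So in model $l$ the second wave adds $\frac14(1-s_l)\sum_cb(c)(m-c)$ to $EN_0$. Since $b(c)=b(m-c)$, the two expectations differ by

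$$\frac m8\,(s_0-s_1)\sum_cb(c).$$

Here $s_0-s_1=4\delta/(9/4-\delta^2)\ge16\delta/9$. The Kullback–Leibler divergence between $b_0$ and $b_1$ is at most $16m\delta^2/(1-4\delta^2)\le4/15$. Pinsker's inequality then gives $\sum_cb(c)\ge1-\sqrt{2/15}>1/2$.

The difference is thus at least $\sqrt m/72$ in each stratum, always with the same sign. In total it is at least $\sqrt{nJ/2}/72\ge\sqrt{nJ}/102$. Any integrable estimator has the same mean under both models, so its bias under one of them is at least half this amount. ∎

## eAppendix 3 – Validity of Wald intervals

For $k\le K$ and $y>k$, define

$$\xi_{xky}=n^{-1/2}\sum_{i:\,X_i=x,\ Y_i(0)=y}\Delta_{ik}.$$

By Lemma 1, $E\xi_{xky}^2\le1$.

### Linearization

Fix a stratum and suppress $x$. For $k\le y$, let $r_{ky}$ count its members with $Y_i(0)=y$ and $D_i\ge k$. Then $r_{1y}=nq_y$, and $r_{k+1,y}=(1-\pi_k)r_{ky}-\sqrt n\,\xi_{ky}$ for $k<y$. Hence

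$$r_{ky}=nq_yG_k+O_P(\sqrt n). \tag{8}$$

We have $C_y=r_{yy}$ and $r_k=\sum_{y>k}r_{ky}$. Condition (i) gives $q_\infty\ge\delta$ with probability tending to one, so

$$\hat\pi_k-\pi_k=\frac{\sqrt n\sum_{y>k}\xi_{ky}}{r_k}=\frac{\sum_{y>k}\xi_{ky}}{\sqrt n\,G_k\sum_{y>k}q_y}+O_P(n^{-1}).$$

Also $\hat q_y=C_y/(n\hat G_y)=q_y+o_P(1)$ for $y\le K$, and the same follows for $y=\infty$ by subtraction. Thus $\hat\sigma^2=\sigma^2(Z_n)+o_P(1)$.

Differentiating (2) gives $\partial w(y)/\partial\pi_k=c_k(y)G_k/G_y$ for $k<y$. The second derivatives are bounded on the set $\{G_{K+1}\ge\eta/2\}$. A Taylor expansion and (8) show that the stratum's contribution to $\tilde N_0-\hat N_0$ is

$$\sum_yC_y\{\hat w(y)-w(y)\}=\sqrt n\sum_k\bar c_k\sum_{y>k}\xi_{ky}+O_P(1).$$

Combining this with (7),

$$n^{-1/2}(\tilde N_0-N_0)=-\sum_{\text{strata}}\sum_k\sum_{y>k}\{c_k(y)-\bar c_k\}\,\xi_{ky}+o_P(1). \tag{9}$$

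The coefficients in (9) are random and may depend on $\xi$. The next lemma controls this dependence. It combines the product martingale of McLeish [23] with a resampling argument in the style of O'Donnell et al. [24].

**Lemma 2.** *Under Assumptions 1–4, stratified uptake and condition (ii), let $(Z,\xi^*)$ be any subsequential weak limit of $(Z_n,\xi)$. Given $Z$, the coordinates of $\xi^*$ are independent and centered normal, with variances $q_{xy}G_k(x)\pi_k(x)\{1-\pi_k(x)\}$ evaluated at $Z$.*

*Proof.* Fix a vector $\beta=(\beta_{xky})$. If the coin read at step $t$ is $\varepsilon_{ik}$, set $A_t=n^{-1/2}\beta_{X_i,k,Y_i(0)}\Delta_{ik}$, with $A_t=0$ when $Y_i(0)\le k$. The $A_t$ are martingale differences of size at most $\|\beta\|_\infty/\sqrt n$, and they sum to $\beta^\top\xi$. Let

$$L_t=\prod_{s\le t}(1+\mathrm iA_s),\qquad L=L_{nK},$$

where $\mathrm i=\sqrt{-1}$. Then $|L_t|\le\exp(K\|\beta\|_\infty^2/2)$.

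Let $W$ be a bounded function of $(U,\varepsilon)$, and let $B_{tik}$ be the event that step $t$ reads $\varepsilon_{ik}$. By telescoping,

$$E\{W(L-1)\}=\mathrm i\sum_{i,k}\sum_tE\{W\,L_{t-1}A_t\,I(B_{tik})\}.$$

The event $B_{tik}$ does not depend on the value of $\varepsilon_{ik}$. On this event, neither do $L_{t-1}$, $Y_i(0)$, $R_{ik}$ or $\pi_{ik}$. Since $W^{(ik)}$ is also free of $\varepsilon_{ik}$, integrating over that coin gives $E\{W^{(ik)}L_{t-1}A_tI(B_{tik})\}=0$. We subtract these zero terms and use $\sum_tI(B_{tik})=1$ to obtain

$$|E\{W(L-1)\}|\le\frac{\|\beta\|_\infty\exp(K\|\beta\|_\infty^2/2)}{\sqrt n}\,\operatorname{Inf}(W). \tag{10}$$

Next let $s(Z_n)=\sum\beta_{xky}^2\,q_{xy}G_k(x)\pi_k(x)\{1-\pi_k(x)\}$, which is a polynomial in $Z_n$. The sum $\sum_t\{A_t^2-E(A_t^2\mid\mathcal F_{t-1})\}$ has variance $O(1/n)$. By (8), the sum of the conditional expectations is $s(Z_n)+o_P(1)$. Since $\log(1+\mathrm ia)=\mathrm ia+a^2/2+O(|a|^3)$,

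$$L=\exp\{\mathrm i\beta^\top\xi+s(Z_n)/2+o_P(1)\}.$$

For a Lipschitz function $F$ on the unit cube, apply (10) to $W=F(Z_n')\exp\{-s(Z_n')/2\}$. This is a Lipschitz function of $Z_n'$, so $\operatorname{Inf}(W)=o(\sqrt n)$. Bounded convergence and $Z_n-Z_n'\to0$ give

$$E\{F(Z_n)e^{\mathrm i\beta^\top\xi}\}-E\{F(Z_n)e^{-s(Z_n)/2}\}\to0 .$$

Passing to the limit yields $E(e^{\mathrm i\beta^\top\xi^*}\mid Z)=e^{-s(Z)/2}$ for every $\beta$. ∎

### Proof of Proposition 3

The sequence $(Z_n,\xi)$ is tight, so it suffices to consider convergent subsequences. The coefficients in (9) are continuous functions of $Z_n$ on the set where every $q_{x\infty}\ge\delta$ and every $G_{K+1}(x)\ge\eta$. By Lemma 2,

$$\big(n^{-1/2}(\tilde N_0-N_0),\ \hat\sigma^2\big)\Rightarrow\big(\sigma(Z)\,\mathcal N,\ \sigma^2(Z)\big),$$

where $\mathcal N$ is standard normal and independent of $Z$. The map $(a,s)\mapsto\phi(s)I(a\le t\sqrt s)$ is bounded and almost surely continuous under this limit. This proves the claim for $\tilde N_0$.

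For $\hat N_0$, use (7) in place of (9). The conditional limiting variance is

$$\sum_{\text{strata}}\sum_{y\le K}q_y\sum_{k<y}G_k\pi_k(1-\pi_k)c_k(y)^2=\sum_{\text{strata}}\sum_{y\le K}q_yG_y\,w(y)\{1+w(y)\}.$$

The equality follows by computing $Ee^2$ for one individual with nonrandom $y$ and $\pi$, once from (7) and once from Proposition 1(a). By (8), the right side evaluated at $Z_n$ is $\hat V/n+o_P(1)$. The rest of the argument is unchanged. ∎

## eAppendix 4 – Contact epidemics

An input to a Boolean function is *pivotal* if flipping it changes the output. We use the following result.

**Boppana's theorem [25].** Suppose a Boolean function is computed by a circuit of size $S$ and depth $d$, with AND and OR gates of unbounded fan-in and negations at the inputs. Under independent fair inputs, the expected number of pivotal inputs is $O\{(\log S)^{d-1}\}$ for fixed $d$.

The theorem also bounds the total influence under independent inputs with arbitrary probabilities $p_j$. To see this, declare input $j$ free with probability $2\min(p_j,1-p_j)$. Draw each free input fairly, and fix each other input at its more likely value. This gives the correct input distribution. Fixing inputs increases neither size nor depth, and whether $j$ is pivotal depends only on the other inputs. Applying the theorem conditionally on the free set gives

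$$\sum_j2\min(p_j,1-p_j)\,P(j\text{ pivotal})=O\{(\log S)^{d-1}\}.$$

Redrawing input $j$ changes the output with probability $2p_j(1-p_j)P(j\text{ pivotal})$, which is at most the $j$th term.

### Proof of Proposition 4

Condition on $U$. The bits $I(\varepsilon_{ik}\le\pi_{ik})$ are then independent, and we take them as inputs.

A person's state at the end of a day records the infection, endpoint and vaccination days that have occurred so far. It has at most $(K+1)^3$ values, and we represent each value by an indicator. In a contact epidemic, infection of $i$ on day $k$ is an OR of terms, each an AND of at most two state indicators from day $k-1$. The new state of $i$ is a fixed function of the old state, this infection indicator and one input bit. Each new state indicator is therefore an OR of a bounded number of ANDs of those variables and their negations.

Negations can be moved to the inputs at the cost of doubling the size. So every final state indicator is computed by a circuit of depth at most $4K$ and size polynomial in $n$. Setting the inputs of individual $i$ to zero gives such a circuit for $I\{Y_i(0)=y\}$. Boppana's theorem then yields, uniformly in $U$ and $i$,

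$$\sum_{j,k}P\{Y_i(0)\ne Y_i(0)^{(jk)}\mid U\}\le M'(\log n)^{4K} \tag{11}$$

for a constant $M'$.

*(a)* Uptake does not depend on the coins, and a change in one $Y_i(0)$ moves $q$ by $2/n$ in $\ell_1$ norm. Summing (11) over $i$ gives $\operatorname{Inf}(Z_n)\le2M'(\log n)^{4K}$.

*(b)* By definition, $Y_i(0)$ does not depend on the coins of $i$. By (5) and (7), $e_i$ has mean zero given $U$ and all other individuals' coins.

For $j\ne i$, let $e_i^{(j)}$ be the value of $e_i$ after all coins of $j$ are redrawn. Then $E(e_i^{(j)}e_j)=0$. Moreover, $e_i^{(j)}=e_i$ unless $Y_i(0)$ changes. All these errors lie in $[-1,1/\eta-1]$. Redrawing the coins of $j$ one at a time gives

$$E(e_ie_j)=E\{(e_i-e_i^{(j)})e_j\}\le\eta^{-2}\sum_kP\{Y_i(0)\ne Y_i(0)^{(jk)}\}.$$

Sum over $j\neq i$ using (11), add $Ee_i^2\le\eta^{-2}$, and sum over $i$. ∎

## eAppendix 5 – Sharpness of the conditions

### Proof of Proposition 5

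In all three examples there is one stratum, the endpoint is infection and $\tau=0$. Each individual is vaccinated on day 1 with probability $1/2$, and nobody is vaccinated later.

*(a)* Let the vaccine be fully protective. Fix an integer $L$ and $\zeta\in(0,1)$, and set $t_0=L$, $K=L+1$ and $\theta_l=\zeta^{L+1-l}$ for $l=1,\dots,L$. Write $z=z_{1-\alpha/2}$ and

$$B_n(\theta)=n^{-1/2}\sum_{i\le\theta n}\{2I(D_i=\infty)-1\}.$$

On day $l+1$, individuals $1,\dots,\lfloor\theta_ln\rfloor$ are exposed, unless the epidemic has stopped. It stops after that day if $|B_n(\theta_l)|>(z+1)\sqrt{\theta_l}$. This event is determined by the number of cases so far, so Assumptions 1–4 hold. Condition (i) holds because $\theta_L<1$.

Redrawing a coin changes $Z_n$ only if it changes a stopping decision. That requires one of $L$ binomial counts, each with order $n$ trials, to take one of a bounded number of values. This has probability $O(n^{-1/2})$, so $\operatorname{Inf}(Z_n)=O(\sqrt n)$.

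Suppose the last wave reaches the fraction $\theta$, and there are $C$ cases in all. Then $N_0=\lfloor\theta n\rfloor-C$, and $\tilde N_0$ is $C$ times the ratio of vaccinated to unvaccinated individuals. The linearization in eAppendix 3 does not use condition (ii), and it gives $\hat\sigma^2=\theta(1-\theta)+o_P(1)$. Hence

$$T_n=\frac{B_n(\theta)-\theta B_n(1)}{\sqrt{\theta(1-\theta)}}+o_P(1).$$

As $n\to\infty$, the finite-dimensional distributions of $B_n$ converge to those of a Brownian motion $B$. Now let $\zeta\to0$. The variables $B(\theta_l)/\sqrt{\theta_l}$ converge jointly to independent standard normals, and each differs by $o_P(1)$ from the corresponding limit of $T_n$.

The Wald interval therefore fails, with probability tending to one, whenever the stopping rule is triggered. Its limiting coverage is at most $\{2\Phi(z+1)-1\}^L+o(1)$ as $\zeta\to0$. Choose $L$ large and then $\zeta$ small.

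*(b)* Let $t_0=2$ and $K=3$, and let $U$ contain two independent fair bits $b_0,b_1$. On day 2, exactly the vaccinated individuals are infected. Call their number $c$. On day 3, all remaining individuals are infected if $b_{c\bmod2}=1$, and none are otherwise.

Withholding the vaccine from one vaccinee changes $c$ to $c-1$, so $N_0=c\,b_{(c-1)\bmod2}$. Given the observed data, this bit is still fair. Every estimator therefore has mean absolute error at least $Ec/2=n/4$.

*(c)* Use the same construction, except that exactly the unvaccinated individuals are infected on day 2, and $c$ is their number. Assumption 2 now holds. Vaccinating one of these individuals on day 1 changes $c$ to $c-1$, so the target count is $c\,b_{(c-1)\bmod2}$. The same bound follows. ∎
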